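# Rods and plates: a short proof that Wasserstein space is snowflake universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andoni, Naor and Neiman proved that, for $p>1$, the $1/p$-snowflake of every finite metric space embeds into the Wasserstein space $\mathcal P_p(\mathbb R^3)$ with distortion arbitrarily close to $1$. We prove this in less than a page, directly from the definition of the Wasserstein distance. The construction passes $n$ parallel rods through $n$ parallel plates and uses the snowflaked distances as the radii of the holes. A short additional argument makes the embedding exactly isometric.

## 1. Introduction

For $1<p<\infty$, let $\mathcal P_p(\mathbb R^3)$ be the space of Borel probability measures on Euclidean $\mathbb R^3$ with finite $p$-th moment. Its metric is given by
$$W_p(\mu,\nu)^p=\inf_\pi\int|u-v|^p\,d\pi(u,v),$$
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. A map between metric spaces has *distortion at most $D$* if, for some $s>0$, it multiplies every distance by a factor in $[s,Ds]$.

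**Theorem 1** (Andoni–Naor–Neiman [1, Theorem 1]). *Let $1<p<\infty$, let $(X,d)$ be a finite metric space, and let $\varepsilon>0$. Then $(X,d^{1/p})$ embeds into $\mathcal P_p(\mathbb R^3)$ with distortion at most $1+\varepsilon$.*

Applying the theorem to the metric $d^{\theta p}$ gives the same conclusion for $(X,d^\theta)$ whenever $0<\theta\le 1/p$.

### Previous work

The only proof I know is the original one, and later papers such as [2, 3] quote the theorem or its consequences from [1]. That proof builds a separate wire for each pair of points of $X$. Each wire consists of five explicitly parametrized families of atoms, and an enumeration of the pairs keeps the wires apart. For the lower bound, it reduces couplings to permutations by Birkhoff's theorem, and permutations to paths by cycle decomposition. It then regroups the pieces of the wires into $n$ sets and bounds the distances between these sets by a case analysis over the five families.

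We keep the underlying mechanism of [1]. All the measures share a background and differ in one atom. Because $p>1$, mass moves almost for free along a finely divided path, so it pays essentially only for crossing gaps. Wolansky [4] studied this effect for measures with disconnected support, under the name "optimal teleportation". We use no result from either paper.

### What is new

1. **A construction that needs no case analysis.** We assign one line and one perforated plane to each point of $X$. The separation estimate that [1] proves by cases now holds by definition, and no wires have to be kept apart. The layout is related to the folklore "row plus column" construction of a complete graph minor in a two-layer grid.

2. **A lower bound that needs no analysis of couplings.** We integrate one test function, as in the easy half of Kantorovich duality, and the background cancels. This replaces Birkhoff's theorem, the cycle decomposition and the path argument.

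The complete proof is Section 2. In Section 3 we use the same picture to remove the $\varepsilon$. To my knowledge, this strengthening is new.

**Theorem 2.** *For every $1<p<\infty$ and every finite metric space $(X,d)$, the space $(X,d^{1/p})$ embeds isometrically into $\mathcal P_p(\mathbb R^3)$, using finitely supported measures.*

## 2. Proof of Theorem 1

Let $X=\{1,\dots,n\}$ with $n\ge2$, and put $r_{ij}=d(i,j)^{1/p}$. After rescaling $d$, we may assume that all $r_{ij}\le 1/4$.

**Rods and plates.** Define
$$R_i=\{(i,0)\}\times\mathbb R,\qquad P_j=\big\{u\in\mathbb R^2\times\{j\}:\ \operatorname{dist}(u,R_i)\ge r_{ij}\text{ for all }i\big\},\qquad S_i=R_i\cup P_i .$$
Thus rod $i$ passes through plate $j$ at the centre of a hole of radius $r_{ij}$. Since $r_{ii}=0$, rod $i$ meets plate $i$, at the point $a_i=(i,0,i)$. Distinct rods are at distance at least $1$, and so are distinct plates. Together with the definition of the plates, this gives
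$$|u-v|\ge r_{kl}\qquad\text{for all }u\in S_k,\ v\in S_l. \tag{1}$$
In particular, the sets $S_k$ are disjoint.

**The measures.** For each $i<j$, travel from $a_i$ to $a_j$ as follows. Climb rod $i$ to $(i,0,j)$, jump to the point $(i,r_{ij},j)$ on the rim of the hole, and walk on plate $j$ to $a_j$, say via $(i,1,j)$ and $(j,1,j)$.

The climb and the walk each have length at most $2n$. Cut each into $K$ pieces of equal length. This gives a *chain* $a_i=u_0,u_1,\dots,u_m=a_j$ of points of $\bigcup_kS_k$ such that
$$\sum_{s=1}^m|u_s-u_{s-1}|^p\le r_{ij}^p+\eta,\qquad\text{where }\eta=2K(2n/K)^p. \tag{2}$$

Let $\lambda$ be the sum of the unit point masses at the inner points $u_1,\dots,u_{m-1}$ of all the chains, counted with multiplicity. Put
$$\mu_i=\frac{\lambda+\delta_{a_i}}N,\qquad N=\lambda(\mathbb R^3)+1 .$$
We claim that for all $i<j$,
$$d(i,j)\le N\,W_p(\mu_i,\mu_j)^p\le d(i,j)+\eta. \tag{3}$$

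**Upper bound.** On the chain from $a_i$ to $a_j$, move mass $1/N$ from each $u_{s-1}$ to $u_s$. Leave the atoms of the other chains in place. This transports $\mu_i$ to $\mu_j$, at cost at most $(d(i,j)+\eta)/N$ by (2).

**Lower bound.** Let $f$ be the function on $\bigcup_k S_k$ that equals $d(i,k)$ on $S_k$. For $u\in S_k$ and $v\in S_l$, the triangle inequality and (1) give
$$f(v)-f(u)\le d(k,l)\le|u-v|^p .$$
Hence every coupling $\pi$ of $\mu_i$ and $\mu_j$ satisfies
$$\int|u-v|^p\,d\pi\ \ge\ \int f\,d\mu_j-\int f\,d\mu_i\ =\ \frac{f(a_j)-f(a_i)}N\ =\ \frac{d(i,j)}N .$$

This proves (3). The map $i\mapsto\mu_i$ on $(X,d^{1/p})$ therefore has distortion at most
$$\Big(1+\frac{\eta}{\min_{i\ne j}d(i,j)}\Big)^{1/p}.$$
Since $p>1$, we have $\eta\to0$ as $K\to\infty$. $\qquad\blacksquare$

## 3. Removing the $\varepsilon$: proof of Theorem 2

This section is not needed for Theorem 1. It uses Brouwer's theorem that every continuous map from a finite-dimensional closed cube to itself has a fixed point.

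The idea is to widen each hole by a small amount $h$, and then let each measure push a few of its atoms into the holes. Pushing saves a cost of order $h$ and has side effects only of order $h^p$. This lets us tune all the distances at once.

**Setup.** Keep the normalization $r_{ij}=d(i,j)^{1/p}\le1/4$. Choose $0<h<\min_{i\ne j}r_{ij}$ so small that
$$(r_{ij}-h)^p+2nh^p\le d(i,j)\qquad\text{for all }i\ne j. \tag{4}$$
This is possible because at $h=0$ the left side equals $d(i,j)$ and has negative derivative.

Construct the sets $S_i$, the chains and the measures $\mu_i$ as in Section 2, but with hole radii $r_{ij}+h<1/2$ for $i\neq j$. The diagonal radii remain $0$. Take $K$ so large that $\eta\le h^p$. In place of (1) we now have
$$\operatorname{dist}(S_k,S_l)\ge r_{kl}+h\qquad\text{for }k\ne l. \tag{5}$$

For $i<j$, the chain from $a_i$ to $a_j$ jumps from
$$b_{ij}=(i,0,j)\in S_i\qquad\text{to}\qquad b_{ji}=(i,r_{ij}+h,j)\in S_j .$$
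Both are inner points of this chain. Call the segment between them the *gap* of the pair $\{i,j\}$. The first and third coordinates equal $i$ and $j$ throughout this gap, so gaps of distinct pairs are at distance at least $1$.

Let $Q=[0,h]^{\binom n2}$. For $t=(t_{ij})_{i<j}\in Q$, write $t_{ji}=t_{ij}$. For $i\ne k$, let $b_{ik}^t$ be the point in the gap of $\{i,k\}$ at distance $t_{ik}$ from $b_{ik}$. Define probability measures
$$\mu_i^t=\mu_i+\frac1N\sum_{k\ne i}\big(\delta_{b^t_{ik}}-\delta_{b_{ik}}\big),$$
and for $i<j$ put
$$F_{ij}(t)=N\,W_p(\mu_i^t,\mu_j^t)^p-d(i,j).$$
Each $F_{ij}$ is continuous on $Q$, because $W_p(\mu_i^t,\mu_i^{t'})\le\|t-t'\|_\infty$.

**(a) If $t_{ij}=h$, then $F_{ij}(t)\le0$.**

Match the atoms as in the upper bound of Section 2, with the displaced atoms at their new positions. On the chain from $a_i$ to $a_j$, the only displaced source atom is $b_{ij}$ and the only displaced target atom is $b_{ji}$. These two are matched to each other, and their distance is now $r_{ij}-h$. The other steps of this chain contribute at most $\eta\le h^p$ to the sum of $p$-th powers.

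On the other chains, only the $2(n-2)$ atoms $b_{ik}$ and $b_{jk}$ with $k\notin\{i,j\}$ have to travel, each a distance at most $h$. So by (4),
$$N\,W_p(\mu_i^t,\mu_j^t)^p\le(r_{ij}-h)^p+h^p+2(n-2)h^p\le d(i,j).$$

**(b) If $t_{ij}=0$, then $F_{ij}(t)\ge0$.**

For every $k\notin\{i,j\}$, add the point $b_{ik}^t$ to $S_i$ and the point $b_{jk}^t$ to $S_j$. Leave the other sets unchanged, and call the resulting sets $S'_1,\dots,S'_n$. Since $t_{ij}=0$, their union supports both $\mu_i^t$ and $\mu_j^t$.

These sets satisfy (1). Indeed, let $u\in S_k'$ and $v\in S_l'$ with $k\ne l$. Each added point lies within $h$ of the set to which it was added. So if at most one of $u,v$ is an added point, (5) gives $|u-v|\ge r_{kl}$. If both are added points, they lie in different gaps, and $|u-v|\ge1$.

As in Section 2, the function $f$ equal to $d(i,k)$ on $S'_k$ therefore satisfies $f(v)-f(u)\le|u-v|^p$. Every displaced atom of $\mu_i^t$ or $\mu_j^t$ has stayed in its own set, so the displacements do not change the integrals of $f$. Hence
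$$W_p(\mu_i^t,\mu_j^t)^p\ge\int f\,d\mu_j^t-\int f\,d\mu_i^t=\frac{d(i,j)}N .$$

**Conclusion.** By Brouwer's theorem, the map
$$Q\to Q,\qquad t\mapsto\Big(\min\big\{h,\ \max\{0,\ t_{ij}+F_{ij}(t)\}\big\}\Big)_{i<j}$$
has a fixed point $t$. If $F_{ij}(t)>0$, then $t_{ij}=h$, contradicting (a). If $F_{ij}(t)<0$, then $t_{ij}=0$, contradicting (b). Thus
$$W_p(\mu_i^t,\mu_j^t)=N^{-1/p}\,d(i,j)^{1/p}\qquad\text{for all }i,j.$$
Dilating $\mathbb R^3$ by a factor $c>0$ multiplies $W_p$ by $c$. A suitable dilation therefore removes both the factor $N^{-1/p}$ and the initial rescaling of $d$. $\qquad\blacksquare$
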